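\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Periodic orbits hidden at fixed points]{A short proof of Zhang's theorem on periodic orbits hidden at fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic germ of $\C^2$ fixing the origin, and suppose that the origin is isolated among the fixed points of $f^M$, where $M>1$. Small perturbations of $f$ release a certain maximal number $\OO_M(f,0)$ of orbits of period $M$ from the origin. G.~Y.~Zhang determined the matrices $A$ for which $Df(0)=A$ forces $\OO_M(f,0)\ge2$.

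We give a short, self-contained proof of this theorem. Two finite averages take the place of normal forms, and each lower bound is obtained by listing monomials that cannot occur in a pair of power series.
\end{abstract}

\maketitle

\section{Introduction and the main theorem}

Write $\OO(\C^n,0,0)$ for the set of holomorphic germs $(\C^n,0)\to(\C^n,0)$ and $f^k$ for the $k$-th iterate of $f$. The period of an orbit always means its least period.

Suppose first that $n=1$, that $f'(0)$ is a primitive $M$-th root of unity and that $f^M\ne\id$. Then $f^M(z)-z$ vanishes to order $\nu M+1$ for some $\nu\ge1$, and a perturbation can split the origin into a fixed point and $\nu$ orbits of period $M$ (see \cite{Mil}). These $\nu$ orbits are said to be hidden at the origin.

In any dimension, let $0$ be an isolated fixed point of $f^M$, and take a small ball $B$ about $0$ whose closure contains no other fixed point of $f^M$. Following \cite{Z2}, let $\OO_M(f,0)$ be the largest $N$ such that $f$ is a uniform limit on $B$ of holomorphic maps which fix $0$ and have $N$ distinct orbits of period $M$ in $B$. By results of Chow, Mallet-Paret and Yorke \cite{CMY} and of Zhang \cite{Z1}, this number is positive exactly when $Df(0)$ has a point of period $M$. The next question is when the linear part forces a second orbit. For $n=2$ it was answered in \cite{Z2}.

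\begin{theorem}[Zhang]\label{main}
For an integer $M>1$ and a $2\times2$ matrix $A$, the following are equivalent.

{\rm(A)} $\OO_M(f,0)\ge2$ for every $f\in\OO(\C^2,0,0)$ with $Df(0)=A$ for which $0$ is an isolated fixed point of $f$ and of $f^M$.

{\rm(B)} The eigenvalues $\lambda_1,\lambda_2$ of $A$ are roots of unity, of orders $m_1\le m_2$, and they fall under one of these cases:

{\rm(b1)} $m_1=m_2=M$, $\lambda_1=\lambda_2$, and $A$ is diagonalizable;

{\rm(b2)} $m_1=m_2=M$, and $\lambda_1^\alpha=\lambda_2$, $\lambda_2^\beta=\lambda_1$ for integers $1<\alpha,\beta<M$ with $\alpha\beta>M+1$;

{\rm(b3)} $m_1<m_2=M$, $m_1\mid m_2$, and $\lambda_2^{m_2/m_1}\ne\lambda_1$;

{\rm(b4)} $m_2<M=[m_1,m_2]$ and $(m_1,m_2)>1$.
\end{theorem}

Brackets and parentheses stand here for the lcm and the gcd.

\begin{remark}
The strict inequality $m_1<m_2$ in {\rm(b3)} is not printed in the statement in \cite{Z2}, but it is assumed in the proof there, and it is needed. For $\lambda=e^{2\pi i/5}$, the germ $f(x,y)=(\lambda x+y^3,\lambda^2y+x^2)$ has $\OO_5(f,0)=1$ by Section~\ref{S6}.
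\end{remark}

The proof in \cite{Z2} expands the iterates of a Poincar\'e--Dulac normal form and estimates their indices by Cronin's theorem \cite{Cr} after weighted substitutions. It needs further perturbations when leading coefficients vanish, and it uses the main theorem of \cite{Z1}. Later, Gorbovickis \cite{Go} and Qiao, Qu and Zhang \cite{QQZ} reduced $f$ to a resonant polynomial normal form and expressed the indices of the iterates as zero orders of its resonant part. Their method is summarized in \cite[Section 3]{QQ}, where the resulting zero orders are again estimated by Cronin's theorem.

Our Propositions \ref{avg} and \ref{formula} are versions of the formulas of \cite{Go,QQZ,QQ}. What we contribute is a direct derivation of them, without normal forms or finite determinacy, and the monomial count of Section~\ref{S5}, which replaces all the estimates and treats degenerate germs together with generic ones. The first of our two averages is the classical linearizing map of Cartan and Bochner \cite{Bo}, applied to a germ that need not have finite order. Normalization modulo $f^M-\id$ also appears, for another purpose, in \cite[Proposition 2.8]{KS}. The germs in Section~\ref{S6} are those of \cite{Z2} or slight variants. None of these results is assumed below; we use only the textbook properties of zero orders recalled in Section~\ref{S2}.

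Section~\ref{S2} relates $\OO_M(f,0)$ to fixed point indices, Section~\ref{S3} carries out the averaging, and Section~\ref{S4} turns $\OO_M(f,0)$ into a single zero order. The two implications of the theorem occupy Sections \ref{S5} and \ref{S6}.

\section{The number $\OO_M(f,0)$ via fixed point indices}\label{S2}

Let $R=\C\{x,y\}$. For a pair $u=(F,G)$ of elements of $R$, let $\gen u=\gen{F,G}$ be the ideal they generate. The \emph{zero order} of $u$ is
\[
\pi(u)=\pi(F,G)=\dim_\C R/\gen{F,G}.
\]
We use the following standard facts (see \cite[\S5]{AGV}). If $u(0)=0$, then $\pi(u)$ is finite exactly when the zero is isolated, and equals $1$ exactly when $Du(0)$ is invertible. If $0$ is the only zero of $u$ in a closed ball, then every holomorphic map close enough to $u$ on that ball has finitely many zeros there, and their orders add up to $\pi(u)$ (Rouch\'e's theorem). Finally, when $\pi(F,GH)$ is finite,
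\begin{equation}\label{add}
\pi(F,GH)=\pi(F,G)+\pi(F,H),
\end{equation}
because multiplication by $G$ identifies $R/\gen{F,H}$ with $\gen{F,G}/\gen{F,GH}$.

For $f\in\OO(\C^2,0,0)$ put
\[
I_k=\gen{f^k-\id},\qquad \mu_k=\dim_\C R/I_k .
\]
Thus $\mu_k$ is the fixed point index of $f^k$ at $0$, which does not depend on the coordinates. The next lemma amounts to the known fact that $M\OO_M(f,0)$ is Dold's index \cite{Do,Z1,Z2}. We prove it by a standard interpolation device.

\begin{lemma}\label{model}
Let $0$ be an isolated fixed point of $f^M$. There is a permutation of a finite set that has exactly $\OO_M(f,0)$ cycles of length $M$ and whose $k$-th power has exactly $\mu_k$ fixed points for each $k\mid M$. In particular, $\OO_M(f,0)$ is determined by these $\mu_k$, and $M\OO_M(f,0)\le\mu_M$.
\end{lemma}

\begin{proof}
Let $U_\delta$ consist of the holomorphic maps $g:B\to\C^2$ with $g(0)=0$ and $\sup_B|g-f|<\delta$. Let $E_k(g)$ be the union of the orbits of $g$ in $B$ whose period divides $k$. Fix a smaller ball $B'$ with $f^j(\overline{B'})\subset B$ for $0\le j\le M$. As $\delta\to0$, the sets $E_M(g)$ shrink uniformly to $0$, by compactness of $\overline B$. So for small $\delta$ and $k\mid M$, the set $E_k(g)$ is the fixed point set of $g^k$ in $B'$, and by Rouch\'e's theorem it has $\mu_k$ points counted with their indices.

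Call $g$ \emph{generic} if $1$ is not an eigenvalue of $Dg^M$ at any point of $E_M(g)$. Then $\#E_k(g)=\mu_k$ for all $k\mid M$. By inclusion and exclusion, all generic $g\in U_\delta$ have the same number $N$ of orbits of period $M$.

Given $g_0\in U_\delta$, choose among the maps of $U_\delta$ that agree with $g_0$ on $E_M(g_0)$ a map $g$ for which $E=E_M(g)$ has the most points; this is possible since $\#E\le\mu_M$. Take a polynomial map $p$ with $p=g$ and $Dp=0$ at each point of $E$, and put $g_t=(1-t)g+tp$. For small $t>0$ the map $g_t$ lies in $U_\delta$ and agrees with $g$ on $E$, so $E_M(g_t)=E$ by maximality. On $E$ we have $Dg_t^M=(1-t)^MDg^M$. Hence $g_t$ is generic for small $t>0$, and it retains the orbits in $E_M(g_0)$.

It follows that no $g_0\in U_\delta$ has more than $N$ orbits of period $M$, and that generic maps exist for arbitrarily small $\delta$. Therefore $\OO_M(f,0)=N$, and any generic $g$, restricted to $E_M(g)$, is the required permutation.
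\end{proof}

\section{Averaging in place of normal forms}\label{S3}

We regard maps as column vectors and identify matrices with linear maps. For $\varphi,u,v\in\OO(\C^2,0,0)$, integrating $D\varphi$ along the segment from $v$ to $u$ gives
\begin{equation}\label{T}
\varphi\circ u-\varphi\circ v=C\,(u-v),\qquad C(0)=D\varphi(0),
\end{equation}
for some matrix $C$ over $R$. Note also that $\gen{Cu}=\gen u$ whenever $C(0)$ is invertible. The first lemma is the argument of Shub and Sullivan \cite{SS}.

\begin{lemma}\label{SS}
Let $f$ commute with a matrix $S$ such that $S^M=\id$. If the matrix $\sum_{j=0}^{M-1}(S^{-1}Df(0))^j$ is invertible, then $I_M=\gen{f-S}$.
\end{lemma}

\begin{proof}
The germ $g=S^{-1}f$ satisfies $g^M=f^M$. By \eqref{T}, $g^j\circ g-g^j=C_j(g-\id)$ with $C_j(0)=Dg(0)^j$. Summing over $0\le j<M$ gives $I_M=\gen{g-\id}=\gen{f-S}$.
\end{proof}

\begin{proposition}\label{avg}
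Let $A^M=\id$, and call $W\in\OO(\C^2,0,0)$ \emph{resonant} if $DW(0)=0$ and $W\circ A=AW$. For every $f\in\OO(\C^2,0,0)$ with $Df(0)=A$ there is a resonant $W$ such that
\begin{equation}\label{mu}
\mu_k=\dim_\C R/\big(\gen W+\gen{A^k-\id}\big)\quad\text{for all }k\mid M.
\end{equation}
Conversely, if $W$ is resonant, then \eqref{mu} holds for $f=A+W$.
\end{proposition}

\begin{proof}
\emph{The first average.} The germ $h=\frac1M\sum_{j=0}^{M-1}A^{-j}f^j$ has $Dh(0)=\id$. For $g=h\circ f\circ h^{-1}$, a telescoping sum and \eqref{T} give
\begin{align*}
(g-A)\circ h&=h\circ f-Ah=\tfrac1MA\,(f^M-\id),\\
(g^M-\id)\circ h&=h\circ f^M-h=C\,(f^M-\id),\qquad C(0)=\id.
\end{align*}
So $\gen{g-A}=\gen{g^M-\id}$. Replacing $f$ by $g$, we may assume that
\begin{equation}\label{prep}
I_M=\gen{f-A}.
\end{equation}

\emph{The ideals $I_k$.} Put $V=f^M-\id$. By \eqref{T},
\begin{equation}\label{Vf}
V\circ f=f\circ f^M-f=C'V,\qquad C'(0)=A,
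\end{equation}
so $I_M$ is stable under composition with $f$. By \eqref{prep}, the components of $f^{j+1}-Af^j=(f-A)\circ f^j$ lie in $I_M$, and by induction so do those of $f^k-A^k$. If $k\mid M$, then also $I_M\subset I_k$, because $V$ is a sum of differences $f^{jk}\circ f^k-f^{jk}$, to which \eqref{T} applies. Hence
\begin{equation}\label{Ik}
I_k=I_M+\gen{A^k-\id}\quad\text{for all }k\mid M.
\end{equation}

\emph{The second average.} Since $DV(0)=0$, formulas \eqref{T} and \eqref{prep} give $V\circ A-V\circ f=C''V$ with $C''(0)=0$. Adding \eqref{Vf} and iterating, we obtain $V\circ A^j=C_jV$ with $C_j(0)=A^j$. Therefore the resonant germ
\[
W=\frac1M\sum_{j=0}^{M-1}A^{-j}\,V\circ A^j
\]
is $V$ multiplied by a matrix equal to $\id$ at $0$. Thus $\gen W=I_M$, and \eqref{Ik} gives \eqref{mu}.

For the converse, Lemma \ref{SS} with $S=A$ shows that $f=A+W$ satisfies $I_M=\gen W$. This is \eqref{prep}, so \eqref{Ik} holds again.
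\end{proof}

\section{Computing $\OO_M(f,0)$ as a zero order}\label{S4}

In this section $A=\diag(\lambda_1,\lambda_2)$ and $A^M=\id$, where $\lambda_1,\lambda_2$ have orders $m_1\le m_2$. Give the monomial $x^iy^j$ the \emph{weight} $\lambda_1^i\lambda_2^j$. A pair $W=(F,G)$ is resonant precisely when it has no constant or linear terms, all monomials of $F$ have weight $\lambda_1$, and all monomials of $G$ have weight $\lambda_2$. If $m_2\nmid m_1$, then $\lambda_2$ is not a power of $\lambda_1$, and so $y\mid G$. Likewise $x\mid F$ if $m_1\nmid m_2$.

\begin{proposition}\label{formula}
Let $0$ be an isolated fixed point of $f^M$, where $M>1$, and let $W=(F,G)$ be resonant and satisfy \eqref{mu}. Then
\[
M\,\OO_M(f,0)=
\begin{cases}
0&\text{if }[m_1,m_2]<M,\\
\pi(F,G)-1&\text{if }m_1=m_2=M,\\
\pi(F,G/y)&\text{if }m_1<m_2=M,\\
\pi(F/x,G/y)&\text{if }m_2<M=[m_1,m_2].
\end{cases}
\]
\end{proposition}

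\begin{proof}
For $k\mid M$, let $E_k$ be the fixed point set of the $k$-th power of the permutation in Lemma \ref{model}. Let $k'$ be the lcm of those $m_i$ that divide $k$, with $k'=1$ if there are none. Then $\gen{A^k-\id}=\gen{A^{k'}-\id}$, so $\mu_k=\mu_{k'}$ by \eqref{mu}, and the inclusion $E_{k'}\subset E_k$ is an equality. Hence the only possible periods in $E_M$ are $1$, $m_1$, $m_2$ and $[m_1,m_2]$. This settles the first case.

In the remaining cases we remove from $E_M$ the points of period less than $M$, and use \eqref{mu} and \eqref{add}. In the second case there remain $\mu_M-\mu_1=\pi(F,G)-1$ points. In the third there remain
\[
\mu_M-\mu_{m_1}=\pi(F,G)-\pi(F,y)=\pi(F,G/y).
\]
In the fourth, neither of $m_1,m_2$ divides the other, and there remain
\[
\mu_M-\mu_{m_1}-\mu_{m_2}+\mu_{(m_1,m_2)}=\pi(F,G)-\pi(F,y)-\pi(x,G)+1=\pi(F/x,G/y).\qedhere
\]
\end{proof}

All our lower bounds come from the following observation. Call a finite set of monomials a \emph{staircase} if it contains every monomial that divides one of its members.

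\begin{lemma}\label{stair}
If no member of a staircase $\Sigma$ occurs in $P$ or in $Q$, then $\pi(P,Q)\ge\#\Sigma$.
\end{lemma}

\begin{proof}
The series in which no member of $\Sigma$ occurs form an ideal of codimension $\#\Sigma$, and this ideal contains $P$ and $Q$.
\end{proof}

\section{Proof of the main theorem: (B)$\Rightarrow$(A)}\label{S5}

Under (B), the matrix $A$ is diagonalizable and $[m_1,m_2]=M$. We may take $A=\diag(\lambda_1,\lambda_2)$, since by Lemma \ref{model} conjugation does not change $\OO_M(f,0)$. Let $f$ be as in (A), and let $(F,G)$ be given by Proposition \ref{avg}. As $\OO_M(f,0)$ is an integer, it is enough to prove $M\OO_M(f,0)>M$. By Proposition \ref{formula} and Lemma \ref{stair}, it suffices to find a staircase of $M+2$ monomials absent from $F$ and $G$ in cases (b1) and (b2). In the other two cases it suffices to find one of $M+1$ monomials, absent from $F$ and $G/y$ for (b3), and from $F/x$ and $G/y$ for (b4).

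\medskip\noindent\textbf{Part 1. Case (b1).}
Every monomial of $F$ or $G$ has degree greater than $1$ and congruent to $1$ modulo $M$, hence at least $M+1$. Take $\Sigma=\{1,x,\dots,x^M,y\}$.

\medskip\noindent\textbf{Part 2. Case (b2).}
The weight of $x^iy^j$ is $\lambda_1^{i+\alpha j}$. Let $q$ be the least integer with $\alpha q>M$, and take the staircase
\[
\Sigma=\{x^iy^j:\ i<\alpha,\ i+\alpha j\le M\}\cup\{y^q\}.
\]
On the first set, $i+\alpha j$ takes each of the values $0,1,\dots,M$ exactly once. So $\#\Sigma=M+2$, and the only members of the first set with weight $\lambda_1$ or $\lambda_2$ are $x$ and $y$, which do not occur in $F$ or $G$.

It remains to exclude $y^q$. Its weight is not $\lambda_2$, because $1<q\le M$. If its weight were $\lambda_1$, then $q=\beta$ and $\alpha q\equiv1\pmod M$. Since $M<\alpha q\le M+\alpha<2M$, this would give $\alpha\beta=M+1$, contrary to (b2).

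\medskip\noindent\textbf{Part 3. Cases (b3) and (b4).}
In both cases $(m_1,m_2)>1$; for (b3), note that $m_1=1$ would give $\lambda_2^{m_2/m_1}=1=\lambda_1$. Thus $n=M/m_1=m_2/(m_1,m_2)$ is less than $m_2$. Take the staircase
\[
\Sigma=\{x^iy^j:\ i<m_1,\ j<n\}\cup\{y^n\},\qquad\#\Sigma=M+1.
\]
The number $\lambda_2^j$ is a power of $\lambda_1$ exactly when $m_2\mid jm_1$, that is, when $n\mid j$. So the only members of $\Sigma$ whose weight is a power of $\lambda_1$ are
\[
1,\ x,\ \dots,\ x^{m_1-1},\ y^n.
\]
Among these, only $1$ has weight $1$, since $n<m_2$. Now $G/y$, and in case (b4) also $F/x$, consists of nonconstant monomials of weight $1$, so it contains no member of $\Sigma$. In case (b3) we have $\lambda_2^n\ne\lambda_1$, so the only member of $\Sigma$ of weight $\lambda_1$ is $x$, which does not occur in $F$. This proves (A). \qed

\section{Proof of the main theorem: (A)$\Rightarrow$(B)}\label{S6}

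Suppose that (B) fails. We exhibit a germ $f$ with $Df(0)=A$ such that $0$ is an isolated fixed point of $f^M$, hence also of $f$, and $\OO_M(f,0)\le1$. We may take $A$ in Jordan form.

\medskip\noindent\textbf{Part 1. $A^M\ne\id$.}
By Lemma \ref{model} it is enough to have $\mu_M<2M$. If no eigenvalue of $A$ is an $M$-th root of unity, take $f=A$, for which $\mu_M=1$. Otherwise, either $A=\diag(\lambda,\kappa)$ with $\lambda^M=1\ne\kappa^M$, or $A$ is a Jordan block with eigenvalue $\lambda$ and $\lambda^M=1$. Take, respectively,
\begin{align*}
f(x,y)&=(\lambda x+x^{M+1},\ \kappa y),&S&=\diag(\lambda,1),\\
f(x,y)&=(\lambda x+y,\ \lambda y+x^{M+1}),&S&=\diag(\lambda,\lambda).
\end{align*}
In each case $f$ commutes with $S$, and the matrix in Lemma \ref{SS} is invertible: its eigenvalues are $M$ and $(\kappa^M-1)/(\kappa-1)$ in the first case, and $M$ in the second. So $I_M=\gen{x^{M+1},y}$ and $\mu_M=M+1<2M$.

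\medskip\noindent\textbf{Part 2. $A^M=\id$.}
Now $A$ is as in Section~\ref{S4}. We take $f=A+(F,G)$, where $(F,G)$ is one of the resonant pairs below. Each has an isolated zero at $0$, so $\mu_M$ is finite by Proposition \ref{avg}, and Proposition \ref{formula} applies. We go through its four cases.

If $[m_1,m_2]<M$, take $(F,G)=(x^{m_1+1},y^{m_2+1})$. Then $\OO_M(f,0)=0$.

If $m_1=m_2=M$, then $\lambda_1\ne\lambda_2$ because (b1) fails. So $\lambda_2=\lambda_1^\alpha$ and $\lambda_1=\lambda_2^\beta$ with $1<\alpha,\beta<M$ and $\alpha\beta\equiv1\pmod M$. As (b2) fails, $\alpha\beta=M+1$. Take $(F,G)=(y^\beta,x^\alpha)$. Then $M\OO_M(f,0)=\alpha\beta-1=M$.

If $m_1<m_2=M$, put $n=M/m_1\ge2$. As (b3) fails, $\lambda_2^n=\lambda_1$. Take $(F,G)=(x^{m_1+1}+y^n,\ x^{m_1}y)$. Then $M\OO_M(f,0)=\pi(y^n,x^{m_1})=M$.

If $m_2<M=[m_1,m_2]$, then $M=m_1m_2$ because (b4) fails. Take $(F,G)=(x^{m_1+1},y^{m_2+1})$. Then $M\OO_M(f,0)=\pi(x^{m_1},y^{m_2})=M$.

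So (A) fails in every case, and Theorem \ref{main} is proved. \qed

\end{document}
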